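\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vdw}{vdw}
\DeclareMathOperator{\Hom}{Hom}

\title{\bf Dimension-free multivariate Newton inequalities\\
and their exact constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

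\begin{abstract}
We determine how far mixed volumes are from being a log-concave function of
their multiplicities. For any convex bodies $K_1,\dots,K_m\subset\R^n$ the array
\[
V(K_1[r_1],\dots,K_m[r_m])\,e^{-(r_1^2+\dots+r_m^2)/2}
\]
extends to a log-concave function, and the base $e$ cannot be decreased. This
follows from multivariate {\bf Newton Inequalities} whose constants depend only
on the differences between the multi-indices involved. The constants in Gurvits's
Newton-like inequalities are in general exponential in $n$. We find the least
possible coordinatewise constants for mixed volumes: they are the numbers
$d!\,e^d/d^d$. The inequalities also hold for nef divisors and for {\bf H-Stable}
polynomials. For {\bf Strongly Log-Concave} (Lorentzian) polynomials no such
inequalities hold, with any constants. The main tool is a generalization of the
{\bf Alexandrov--Fenchel} inequality to higher degrees.
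\end{abstract}

\section{Introduction}

The inequalities of Newton and of Alexandrov--Fenchel compare a coefficient of a
polynomial with two of its neighbours. Our subject is the comparison of a
coefficient with an arbitrary family of coefficients surrounding it.
Gurvits \cite{Gur} obtained such a comparison up to a factor exponential in the
degree, and asked for the asymptotically exact constants. We mostly keep his
notation.

\begin{definition}
\begin{enumerate}
\item $\Hom_+(m,n)$ is the cone of homogeneous polynomials of degree $n\ge1$ in
$m$ variables with nonnegative coefficients. For $Y\in\Z_+^m$ we write $Y(j)$ for
its coordinates, $|Y|$ for their sum, and $\Der_p(Y)=\partial^Yp(0)$. The support
$\supp(p)$ consists of the $Y$ with $\Der_p(Y)\neq0$. The standard basis is
$e_1,\dots,e_m$, and $\one=(1,\dots,1)$.

\item A map $G:\Z_+^m\to[-\infty,\infty)$ is {\bf $D$-concave} if
$G(Y_0)\ge\sum_i a_iG(Y_i)$ whenever
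\begin{equation}\label{conv}
Y_0=\sum_{1\le i\le k}a_iY_i,\qquad Y_0,\dots,Y_k\in\Z_+^m,\qquad
a_i>0,\qquad \sum_{1\le i\le k} a_i=1 .
\end{equation}
If $G$ is finite at only finitely many points, this says that $G$ extends to a
concave function on $\R^m$.

\item A function $\varphi:\Z\to\R$ with $\varphi(0)=0$ is a {\bf penalty} for a
class of polynomials if
\begin{equation}\label{pen}
\log\Der_p(Y_0)\ \ge\ \sum_{1\le i\le k}a_i\Big(\log\Der_p(Y_i)
-\sum_{1\le j\le m}\varphi\big(Y_i(j)-Y_0(j)\big)\Big)
\end{equation}
for every $p$ in the class and every relation (\ref{conv}) with
$Y_1,\dots,Y_k\in\supp(p)$. The same $\varphi$ must serve for all $m$, $n$ and $k$.

\item With $0^0=1$, we put
\[
\vdw(d)=\frac{d!}{d^d},\qquad W(Y)=\frac{\prod_j\vdw(Y(j))}{\vdw(|Y|)},\qquad
\psi(d)=\begin{cases}\log\big(d!\,e^d/d^d\big),&d\ge1,\\ 0,&d\le0.\end{cases}
\]
Thus $\psi(1)=1$, and $\psi(d)=\frac12\log(2\pi d)+o(1)$ as $d\to+\infty$.
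\end{enumerate}
\end{definition}

\begin{example}\label{classes}
We deal with four classes in $\Hom_+(m,n)$.
\begin{enumerate}
\item {\bf Minkowski polynomials} are $p(x)=\Vol_n(x_1K_1+\dots+x_mK_m)$, where the
$K_j\subset\R^n$ are convex and compact. Here $\Der_p(Y)$ is $n!$ times the mixed
volume in which $K_j$ is repeated $Y(j)$ times.

\item {\bf Volume polynomials} are the polynomials $c\,(x_1D_1+\dots+x_mD_m)^n$ and
their limits, where $c>0$ and the $D_j$ are nef $\mathbb{Q}$-divisors on an
irreducible complex projective variety of dimension $n$. Every Minkowski
polynomial is a volume polynomial: approximate the bodies by rational polytopes
and pass to a toric variety \cite[\S5.4]{Ful}.

\item {\bf H-Stable} polynomials are those with $p(z)\ne0$ whenever all
$\operatorname{Re}z_j>0$. Permanents of nonnegative matrices and mixed
discriminants of positive semidefinite matrices occur as their derivatives.

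\item {\bf Strongly Log-Concave} polynomials are those for which every nonzero
$\partial^Yp$ is log-concave on the positive orthant. They coincide with the
Lorentzian polynomials of Br\"and\'en and Huh \cite[Theorem 2.30]{BH}; see also
\cite{ALOV}. This class contains the other three.
\end{enumerate}
We call $p$ {\bf admissible} if it is a nonzero volume polynomial or is
{\bf H-Stable}.
\end{example}

Gurvits \cite[Theorem 4.2]{Gur} proved that under (\ref{conv}) a
{\bf Strongly Log-Concave} $p\in\Hom_+(m,n)$ satisfies
\begin{equation}\label{gur}
\Der_p(Y_0)\ \ge\ \prod_{1\le i\le k}\Big(\frac{\Der_p(Y_i)}{W(Y_i)}\Big)^{a_i}.
\end{equation}
The loss $W(Y_i)$ can be as large as $n^n/n!$, even when all the $Y_i$ are equal.
The classical inequalities, in contrast, do not feel the degree at all. So we ask:
{\it is there a multivariate Newton inequality which depends neither on the degree
nor on the number of variables, and what are its exact constants?}

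\begin{theorem}\label{main}
\begin{enumerate}
\item The function $\psi$ is a penalty for admissible polynomials.
\item A function $\varphi:\Z\to\R$ with $\varphi(0)=0$ is a penalty for Minkowski
polynomials if and only if there is $c\in\R$ such that $\varphi(d)\ge\psi(d)+cd$
for all $d\in\Z$.
\item There is no penalty for {\bf Strongly Log-Concave} polynomials.
\end{enumerate}
\end{theorem}

A linear term $cd$ cancels in (\ref{pen}). So the second part says that $\psi$ is
{\it the least} penalty for mixed volumes. For constants that factor over the
coordinates of $Y_i-Y_0$, this settles the mixed volume case of
\cite[Question 5.4]{Gur}. The third part shows that the first cannot be deduced
from {\bf Strong Log-Concavity}, which is the only input to (\ref{gur}).

\begin{corollary}\label{gauss}
If $p$ is admissible, then the map $Y\mapsto\log\Der_p(Y)-\frac12\|Y\|_2^2$ is
$D$-concave. The coefficient $\frac12$ is the smallest that works for all Minkowski
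polynomials. No coefficient works for all {\bf Strongly Log-Concave} polynomials.
\end{corollary}

The three parts of Theorem \ref{main} are proved in Sections \ref{s-newton},
\ref{s-exact} and \ref{s-slc}. In place of the convex relaxation behind
(\ref{gur}), we show that the discrete gradient of $\log\Der_p$ at $Y_0$ defines an
approximate supporting hyperplane.

\section{A Generalized Alexandrov--Fenchel Inequality}

For $p\in\Hom_+(m,n)$ and $z_1,\dots,z_n\in\R^m$ put
$\langle z_1,\dots,z_n\rangle=\partial_{z_1}\cdots\partial_{z_n}p$. The symbol
$x[M]$ stands for $M$ copies of $x$.

\begin{theorem}\label{af}
Let $p\in\Hom_+(m,n)$ be admissible and $1\le M\le n$. Let $x$,
$v_1,\dots,v_{M-1}$ and $w_1,\dots,w_{n-M}$ lie in $\R_+^m$, and define the linear
form
\[
\lambda(z)=\langle z,v_1,\dots,v_{M-1},w_1,\dots,w_{n-M}\rangle .
\]
Then
\begin{equation}\label{star}
\langle x[M],w_1,\dots,w_{n-M}\rangle\prod_{1\le j\le M-1}\lambda(v_j)\ \le\
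\lambda(x)^M .
\end{equation}
\end{theorem}

The case $M=1$ is an identity, and $M=2$ is the Alexandrov--Fenchel inequality.
Equality holds when $p$ is a power of a linear form. Both sides of (\ref{star}) are
continuous, and homogeneous of degree $M$, in $p$ and in each of the vectors. Below
we assume $M\ge2$ and abbreviate $l_j=\lambda(v_j)$.

\subsection{Volume polynomials}

We count sections by their order of vanishing along a curve. This device is
classical; see \cite{Har,BCL}.

\begin{proof}[Proof of Theorem \ref{af} for volume polynomials]
By continuity we may assume that the vectors are rational and that $p$ comes from a
variety. Then (\ref{star}) is a statement about intersection numbers of nef
$\mathbb{Q}$-divisors. We pull these back to a resolution of singularities, add a
small rational multiple of an ample divisor to each, and clear denominators. So it
suffices to treat very ample divisors on a smooth irreducible variety.

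Let $D,H_1,\dots,H_{M-1}$ be the divisors corresponding to $x,v_1,\dots,v_{M-1}$.
Intersect general members of the linear systems corresponding to the $w_i$, and
then general members of $|H_1|,\dots,|H_{M-1}|$. By Bertini's theorem we get smooth
irreducible varieties
\[
X_0\supset X_1\supset\dots\supset X_{M-1}=C,\qquad \dim X_j=M-j,
\]
where $X_j$ is cut out on $X_{j-1}$ by a member of $|H_j|$. We have
\[
D^M\cdot X_0=\langle x[M],w_1,\dots,w_{n-M}\rangle,\qquad
D\cdot C=\lambda(x),\qquad H_j\cdot C=l_j>0 .
\]
Filter the sections of a divisor $E$ on $X_{j-1}$ by their order of vanishing along
$X_j$. This gives
\[
h^0(X_{j-1},E)\le\sum_{b\ge0}h^0(X_j,E-bH_j).
\]
A line bundle of degree $d$ on $C$ has at most $\max(d+1,0)$ independent sections.
Hence for every positive integer $t$
\[
h^0(X_0,tD)\ \le\ \sum_{b\in\Z_+^{M-1}}
\max\Big(t\lambda(x)-\sum_jb_jl_j+1,\ 0\Big).
\]
Divide by $t^M$ and let $t\to\infty$. The left side tends to $(D^M\cdot X_0)/M!$.
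The right side tends to
\[
\int_{\R_+^{M-1}}\max\Big(\lambda(x)-\sum_jb_jl_j,\ 0\Big)\,db
=\frac{\lambda(x)^M}{M!\;l_1\cdots l_{M-1}} .\qedhere
\]
\end{proof}

\subsection{H-Stable polynomials}

A polynomial, homogeneous or not, is {\it stable} if it does not vanish when all
its variables have positive imaginary part. For homogeneous polynomials this is the
same as {\bf H-Stable}. Differentiation in a nonnegative direction, and
specialization of a variable at a real number, each give a stable polynomial or
zero.

\begin{fact}\label{garding}
Let $g$ be stable with nonnegative coefficients. Let $\Omega(g)$ be the connected
component of $\{z\in\R^m:g(z)>0\}$ that contains the open positive orthant. Then
$\Omega(g)$ is convex and $\log g$ is concave on it. If $v\in\R_+^m$ and
$\partial_vg\not\equiv0$, then $\Omega(g)\subset\Omega(\partial_vg)$.
\end{fact}

Indeed, the homogenization of $g$ is stable \cite[Theorem 4.5]{BBL}, and
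$\Omega(g)$ is an affine section of its hyperbolicity cone, so the assertions
follow from G\aa rding's theory \cite{Gar}. The points of $\Omega(g)$ are those
``above the roots'' in the language of \cite{MSS}. It matters here that they may
have negative coordinates.

\begin{proof}[Proof of Theorem \ref{af} for {\bf H-Stable} polynomials]
By continuity we may assume that all the vectors are strictly positive. Put
$P_0=\partial_{w_1}\cdots\partial_{w_{n-M}}p$ and $P_j=\partial_{v_j}P_{j-1}$. Then
$P_{M-1}=\lambda$ and
\[
\Omega(P_0)\subset\Omega(P_1)\subset\dots\subset\Omega(P_{M-1})=\{\lambda>0\}.
\]
We show by descending induction on $j$ that
\begin{equation}\label{ind}
P_j(z)\le\frac{\lambda(z)^{M-j}}{(M-j)!\;l_{j+1}\cdots l_{M-1}},
\qquad z\in\Omega(P_j).
\end{equation}
For $j=M-1$ this is an equality. Assume it for some $j\ge1$, and take
$z\in\Omega(P_{j-1})$. The numbers $b\ge0$ with $z-bv_j\in\Omega(P_{j-1})$ form an
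interval $[0,b_0)$, where $b_0\le\lambda(z)/l_j$ and $P_{j-1}(z-b_0v_j)=0$.
Therefore
\[
P_{j-1}(z)=\int_0^{b_0}P_j(z-bv_j)\,db\le
\int_0^{\lambda(z)/l_j}\frac{(\lambda(z)-bl_j)^{M-j}}
{(M-j)!\;l_{j+1}\cdots l_{M-1}}\,db ,
\]
which is (\ref{ind}) for $j-1$. The case $j=0$, $z=x$ is (\ref{star}).
\end{proof}

\begin{example}
For convex bodies in $\R^n$, the case $M=n$ reads
\begin{equation}\label{bodies}
V(K_1,\dots,K_n)^n\ \ge\ \Vol_n(K_n)\prod_{1\le j\le n-1}V(K_1,\dots,K_{n-1},K_j).
\end{equation}
Suppose that the bodies have interior points, and put
$\lambda_j=V(K_1,\dots,K_{n-1},K_j)$ for $1\le j\le n$. Replacing $K_n$ in
(\ref{bodies}) by $\sum_jK_j/\lambda_j$ gives
\[
V(K_1,\dots,K_n)\ \ge\ \frac1{n^n}\,
\frac{\Vol_n(x_1K_1+\dots+x_nK_n)}{x_1\cdots x_n}
\qquad\text{at } x_j=1/\lambda_j .
\]
This is Gurvits's {\bf Van der Waerden} bound for mixed volumes \cite{Gur}, with an
explicit point in place of the infimum over $x$.
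\end{example}

\section{Multivariate Newton Inequalities}\label{s-newton}

\subsection{Arbitrary degrees}

We write $Z^+$ for the coordinatewise positive part of a vector $Z$.

\begin{lemma}\label{tangent}
Let $p\in\Hom_+(m,n)$ be admissible, let $|Y_0|=n$, and fix $\ell$ with
$Y_0(\ell)\ge1$. Suppose that the numbers $\lambda_j=\Der_p(Y_0-e_\ell+e_j)$ are all
positive. Then for every $Y\in\Z_+^m$ with $|Y|=n$,
\begin{equation}\label{tan}
\Der_p(Y)\ \le\ W\big((Y-Y_0+e_\ell)^+\big)\,\Der_p(Y_0)
\prod_{1\le j\le m}\lambda_j^{\,Y(j)-Y_0(j)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be the coordinatewise minimum of $Y$ and $Y_0-e_\ell$. Put
\[
B=Y-U=(Y-Y_0+e_\ell)^+,\qquad A=Y_0-e_\ell-U,\qquad M=|B|=|A|+1 .
\]
Apply Theorem \ref{af} with $e_j$ occurring $U(j)$ times among the $w$'s and $A(j)$
times among the $v$'s. Then $\lambda(e_j)=\lambda_j$. Choose $x_j=B(j)/\lambda_j$,
so that $\lambda(x)=M$. All terms in the multinomial expansion of
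$\langle x[M],w_1,\dots,w_{n-M}\rangle$ are nonnegative. Keeping only the one
indexed by $B$, we get
\[
\Der_p(Y)\;M!\prod_j\frac{B(j)^{B(j)}}{B(j)!}\,\lambda_j^{A(j)-B(j)}\ \le\ M^M .
\]
This is (\ref{tan}), because $B-A=Y-Y_0+e_\ell$ and $\lambda_\ell=\Der_p(Y_0)$.
\end{proof}

\begin{theorem}\label{newton}
Let $p$ be admissible, let (\ref{conv}) hold with $Y_1,\dots,Y_k\in\supp(p)$, and
fix $\ell$ with $Y_0(\ell)\ge1$. Then
\begin{equation}\label{new}
\Der_p(Y_0)\ \ge\ \prod_{1\le i\le k}
\bigg(\frac{\Der_p(Y_i)}{W\big((Y_i-Y_0+e_\ell)^+\big)}\bigg)^{a_i}.
\end{equation}
\end{theorem}

\begin{proof}
For rational $\varepsilon>0$ the polynomial $p(x+\varepsilon(x_1+\dots+x_m)\one)$
is admissible and has all its coefficients positive. By continuity we may therefore
assume that all $\lambda_j>0$. Raise (\ref{tan}) for $Y=Y_i$ to the power $a_i$ and
multiply over $i$. The powers of the $\lambda_j$ cancel by (\ref{conv}).
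\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 1]
The increment $\psi(d+1)-\psi(d)$ equals $1$ for $d=0$ and $1-d\log(1+1/d)$ for
$d\ge1$. These numbers are positive and decreasing. Thus $\psi$ is increasing and
concave on $\Z_+$, and $\psi(d)\le\max(d,0)$. For $B=(Y_i-Y_0+e_\ell)^+$ we have
$B(\ell)\le|B|$, so
\[
\log W(B)=\sum_j\psi(B(j))-\psi(|B|)\ \le\
\sum_{j\ne\ell}\psi\big(Y_i(j)-Y_0(j)\big).
\]
Since $\psi\ge0$, inequality (\ref{new}) implies (\ref{pen}) with $\varphi=\psi$.
\end{proof}

The positive and negative parts of $Y_i-Y_0$ have equal sums. So the bound
$\psi(d)\le\max(d,0)$ gives the simple form
\begin{equation}\label{ell1}
\Der_p(Y_0)\ \ge\ \exp\Big(-\frac12\sum_ia_i\|Y_i-Y_0\|_1\Big)
\prod_i\Der_p(Y_i)^{a_i}.
\end{equation}
Integer vectors satisfy $\|Z\|_1\le\|Z\|_2^2$, and
\begin{equation}\label{var}
\sum_ia_i\|Y_i-Y_0\|_2^2=\sum_ia_i\|Y_i\|_2^2-\|Y_0\|_2^2 .
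\end{equation}
This proves the first assertion of Corollary \ref{gauss}.

\begin{example}
\begin{enumerate}
\item By concavity of $\psi$, the function $W$ is nondecreasing in each coordinate.
Also $(Y_i-Y_0+e_\ell)^+\le Y_i$. So (\ref{new}) is always at least as strong as
(\ref{gur}).

\item If $B$ has a single nonzero coordinate, then $W(B)=1$. Taking
$Y_{1,2}=Y_0\pm(e_1-e_2)$ and $\ell=2$, we recover the Alexandrov--Fenchel
inequality with no loss. For $m=2$ this gives Newton's inequalities.

\item Let $m=n\ge3$, $Y_0=\one$ and $Y_i=\one+e_i-e_{i+1}$, with indices modulo $n$
and $a_i=1/n$. The loss in (\ref{gur}) is $n^n/(2\cdot n!)$. The loss in
(\ref{new}) is less than $2$.
\end{enumerate}
\end{example}

\subsection{Degree two in each variable}

For stable polynomials of degree at most two in each variable, the ordinary
coefficients satisfy the multivariate Newton inequalities with no loss at all.

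\begin{theorem}\label{quad}
Let $f=\sum_Yf_Yx^Y$ be stable, with nonnegative coefficients and degree at most
$2$ in each of its $m$ variables. Then $Y\mapsto\log f_Y$ is $D$-concave.
\end{theorem}

\begin{proof}
Consider (\ref{conv}) with $Y_1,\dots,Y_k\in\supp(f)$. If $Y_0(j)$ is $0$ or $2$,
then $Y_i(j)=Y_0(j)$ for all $i$. In that case we pass to the coefficient of
$x_j^{Y_0(j)}$, which is again stable. So we may assume $Y_0=\one$.

For $0<\varepsilon<1$, substitute $(x_j+\varepsilon)/(1+\varepsilon x_j)$ for each
$x_j$ and multiply by $\prod_j(1+\varepsilon x_j)^2$. This preserves stability, so
by continuity we may assume $f_Y>0$ for all $Y\in\{0,1,2\}^m$. Put
$h=\partial^{\one}f$ and $\sigma(x)=\sum_jx_j$. After rescaling $f$ and the
variables, $h(0)=1$ and $\nabla h(0)=\one$. By Fact \ref{garding}, $h\le e^\sigma$
on $\Omega(h)$.

For $T\subset\{1,\dots,m\}$ let $g_T=\big(\prod_{j\notin T}\partial_j\big)f$. We
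claim that
\begin{equation}\label{gT}
g_T\le(2/e)^{|T|}e^{\sigma}\quad\text{on }\Omega(g_T).
\end{equation}
The case $T=\emptyset$ is the bound on $h$. Let $s\in T$ and $T'=T\setminus\{s\}$,
assume (\ref{gT}) for $T'$, and take $x\in\Omega(g_T)$. The quadratic
$t\mapsto g_T(x+te_s)$ has real roots, and its coefficients are positive by Fact
\ref{garding}. Write it as $A(t+\rho_1)(t+\rho_2)$ and put
$\rho=(\rho_1+\rho_2)/2>0$. Then $g_{T'}(x+te_s)=2A(t+\rho)$, so the ray $t>-\rho$
lies in $\Omega(g_{T'})$. At $t=1-\rho$ the induction hypothesis gives
$2A\le(2/e)^{|T|-1}e^{\sigma(x)+1-\rho}$. Hence
\[
g_T(x)\le A\rho^2\le\tfrac12\rho^2e^{1-\rho}\,(2/e)^{|T|-1}e^{\sigma(x)} .
\]
As $\rho^2e^{1-\rho}\le4/e$, this proves (\ref{gT}).

Given $Y\in\{0,1,2\}^m$, let $T$ and $R$ be the sets of its coordinates equal to $0$
and to $2$. Evaluating (\ref{gT}) at the indicator vector of $R$ gives
$2^{|R|}f_Y\le(2/e)^{|T|}e^{|R|}$, that is, $f_Y\le(e/2)^{|Y|-m}$. Thus $\log f_Y$
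lies below an affine function which it touches at $Y=\one$.
\end{proof}

\begin{example}\label{cyclic}
For $Y\in\{0,1,2\}^m$ we have $\prod_jY(j)!=2^{(\|Y\|_2^2-|Y|)/2}$. So Theorem
\ref{quad} says that $\Der_f(Y)\,2^{-\|Y\|_2^2/2}$ extends to a log-concave
function. For even $n$, Gurvits's cyclic polynomial
$(x_1+x_2)(x_2+x_3)\cdots(x_n+x_1)$ has derivative $2$ at $\one$, and $2^{n/2}$ at
both $(2,0,\dots,2,0)$ and $(0,2,\dots,0,2)$. Hence the base $2$ cannot be
decreased, and the cyclic polynomials are asymptotically extremal in this class.
They are also Minkowski polynomials, of squares in coordinate planes. The next
section shows that Minkowski polynomials in general require the larger base $e$.
\end{example}

\section{Exact Constants}\label{s-exact}

The extremal bodies are simplices and an iterated cone over their product. Let
$\Delta_r=\{u\in\R_+^r:\sum_iu_i\le1\}$.

\begin{lemma}\label{cone}
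For positive integers $r,g,N$ there are convex compact sets $K_1,\dots,K_g,L$ in
$\R^{rg+N}$ whose Minkowski polynomial $p(x_1,\dots,x_g,y)$ satisfies
\begin{equation}\label{multi}
\Der_p(\alpha_1,\dots,\alpha_g,\,s+N)=\frac{s!}{\prod_i(r-\alpha_i)!},
\qquad 0\le\alpha_i\le r,\quad s=\sum_i(r-\alpha_i).
\end{equation}
\end{lemma}

\begin{proof}
In $(\R^r)^g\times\R^N$, let $K_i$ be the copy of $\Delta_r$ in the $i$-th factor.
Writing $|z|=\sum_iz_i$, put
\[
L=\{(u_1,\dots,u_g,z):\ z\in\Delta_N,\ u_i\in(1-|z|)\Delta_r\}.
\]
Then
\[
p(x,y)=\int_{y\Delta_N}\prod_{1\le i\le g}\frac{(y-|z|+x_i)^r}{r!}\,dz .
\]
Differentiate at $x=0$ and use
$\int_{y\Delta_N}(y-|z|)^s\,dz=s!\,y^{s+N}/(s+N)!$.
\end{proof}

\begin{proposition}\label{lower}
Every penalty $\varphi$ for Minkowski polynomials satisfies
\begin{equation}\label{bd}
b\,\varphi(d)+d\,\varphi(-b)\ \ge\ b\,\psi(d)\qquad\text{for all integers } b,d\ge1 .
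\end{equation}
\end{proposition}

\begin{proof}
Fix $k\ge1$ and put $r=kb+d$. In Lemma \ref{cone} repeat each body $K_i$ exactly
$k$ times. The Minkowski polynomial $p$ now depends on $y$ and on a $g\times k$
matrix of variables $x_{ij}$. Its derivatives are given by (\ref{multi}), where the
$\alpha_i$ are the row sums of the matrix of exponents. We use the following
exponent matrices.
\begin{center}
\begin{tabular}{l|l|c|c}
matrix & entries & $s$ & derivative\\ \hline
$Z_0$ & all equal to $b$ & $gd$ & $(gd)!/(d!)^g$\\
$Z_j$, $1\le j\le k$ & $b+d$ in column $j$, and $b$ elsewhere & $0$ & $1$\\
$Z_*$ & all equal to $0$ & $gr$ & $(gr)!/(r!)^g$
\end{tabular}
\end{center}
Form a list of $r$ matrices in which each $Z_j$, $1\le j\le k$, occurs $b$ times and
$Z_*$ occurs $d$ times. Its average is $Z_0$. The corresponding values
$s_1,\dots,s_r$ of $s$ add up to $rgd$.

To keep the exponent of $y$ fixed, take $r$ disjoint copies of the matrix of
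variables and put
\[
P=\prod_{1\le c\le r}p(x^{(c)},y).
\]
This is a Minkowski polynomial: place the copies of the bodies in orthogonal
subspaces, and attach $y$ to the product of the copies of $L$. Let $Y_0$ have the
exponents $Z_0$ in every copy. Let $Y_1,\dots,Y_r$ be obtained by distributing the
list among the copies in its $r$ cyclic orders. The exponent of $y$ is $r(gd+N)$ in
all these vectors, and $Y_0=\frac1r\sum_{i=1}^rY_i$. For each $i\ge1$,
\[
\frac{\Der_P(Y_i)}{\Der_P(Y_0)}=
\Big(\frac{(gr)!}{(r!)^g}\Big)^{d}\Big(\frac{(gd)!}{(d!)^g}\Big)^{-r}
\frac{\big((gd+N)!\big)^r}{\prod_c(s_c+N)!}.
\]
The last fraction tends to $1$ as $N\to\infty$, because $\sum_cs_c=rgd$.

The vector $Y_i-Y_0$ has $gkb$ coordinates equal to $d$ and $gkd$ coordinates equal
to $-b$. Its other coordinates are zero. So, letting $N\to\infty$ in (\ref{pen}), we
obtain
\[
gk\big(b\,\varphi(d)+d\,\varphi(-b)\big)\ \ge\
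d\log\frac{(gr)!}{(r!)^g}-r\log\frac{(gd)!}{(d!)^g}.
\]
For fixed $a\ge1$, Stirling's formula gives
\[
\log\frac{(ga)!}{(a!)^g}=ga\log g-g\,\psi(a)+O(\log g).
\]
The terms with $g\log g$ cancel. Dividing by $g$ and letting $g\to\infty$, we get
\[
k\big(b\,\varphi(d)+d\,\varphi(-b)\big)\ \ge\ r\,\psi(d)-d\,\psi(r).
\]
Finally divide by $k$ and let $k\to\infty$. Since $r/k\to b$ and
$\psi(r)=O(\log k)$, we arrive at (\ref{bd}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2]
The ``if'' direction follows from part 1. Conversely, (\ref{bd}) says that
\[
\frac{\varphi(d)-\psi(d)}{d}\ \ge\ -\frac{\varphi(-b)}{b}
\qquad\text{for all }b,d\ge1 .
\]
Any $c$ between the supremum of the right side and the infimum of the left side has
the required property.
\end{proof}

By (\ref{var}), the maps $\log\Der_p(Y)-\gamma\|Y\|_2^2$ are $D$-concave throughout
a class exactly when $\gamma d^2$ is a penalty for that class. For Minkowski
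polynomials, (\ref{bd}) with $b=d=1$ forces $\gamma\ge\frac12$. This is the second
assertion of Corollary \ref{gauss}. Its third assertion follows in the same way from
part 3 of Theorem \ref{main}, which we prove next.

\section{The Strongly Log-Concave Case}\label{s-slc}

We use the following results from \cite[Theorems 2.10, 2.25 and 2.30]{BH}. A
polynomial in $\Hom_+(m,n)$, $n\ge2$, is {\bf Strongly Log-Concave} if its support
is the set of integer bases of an integral polymatroid and the Hessian of each of
its partial derivatives of order $n-2$ has at most one positive eigenvalue. The
class is preserved by linear substitutions with nonnegative coefficients.

Define positive numbers $\rho_t$ and $h_t$, $t\ge0$, by
\[
\rho_t=\prod_{1\le i\le t}\Big(1+\frac1{2i}\Big),\qquad h_0=1,\qquad
h_{t+1}=\rho_th_t .
\]
Since $(1+\frac1{2i})^2\ge\frac{i+1}{i}$, we have $\rho_t\ge\sqrt{t+1}$. Thus
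\begin{equation}\label{h}
h_1=1,\qquad h_t\ge\sqrt{t!},\qquad
1-\frac{h_{t+1}^2}{h_th_{t+2}}=\frac1{2t+3}.
\end{equation}
Fix $k\ge2$. For $\alpha\in\Z_+^k$ put $\theta(\alpha)=1$ if all coordinates of
$\alpha$ are at most $1$. Put $\theta(\alpha)=\frac12$ if one coordinate is $2$ and
the others are at most $1$. Otherwise put $\theta(\alpha)=0$. Let
\[
q(x_1,\dots,x_k,y)=\sum_{\theta(\alpha)\ne0}\theta(\alpha)\,h_{k+1-|\alpha|}\,
\frac{x^\alpha}{\alpha!}\,\frac{y^{2k-|\alpha|}}{(2k-|\alpha|)!}.
\]

\begin{lemma}\label{q}
The polynomial $q\in\Hom_+(k+1,2k)$ is {\bf Strongly Log-Concave}.
\end{lemma}

\begin{proof}
The support consists of the integer bases of a polymatroid: a nonempty set $J$ of
$x$-variables has rank $|J|+1$, and every set containing $y$ has rank $2k$.

Let $Q$ be the Hessian form of $\partial_x^\alpha\partial_y^{2k-2-|\alpha|}q$. We
may assume $\theta(\alpha)\ne0$, since otherwise $Q=0$. Put $t=k-1-|\alpha|$. If
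$t<0$, then $Q$ is $y$ times a linear form, and so has at most one positive
eigenvalue. Let $t\ge0$, and let $I$ be the set of zero coordinates of $\alpha$.
Then
\[
Q=h_{t+2}\,y^2+2h_{t+1}\,yS+h_t\,(S^2-E),
\]
where $S$ and $E$ are as follows.
\begin{enumerate}
\item If $\theta(\alpha)=1$, then $|I|=t+1$. With $u=\frac12\sum_{j\notin I}x_j$,
\[
S=u+\sum_{i\in I}x_i,\qquad E=u^2+\frac12\sum_{i\in I}x_i^2 .
\]
\item If $\theta(\alpha)=\frac12$, then $|I|=t+2$, and
\[
S=\sum_{i\in I}x_i,\qquad E=\sum_{i\in I}x_i^2 .
\]
\end{enumerate}
In both cases $S^2\le(2t+3)E$ by the Cauchy--Schwarz inequality. On the hyperplane
$h_{t+2}\,y+h_{t+1}S=0$ we get from (\ref{h}) that
\[
Q=h_t\Big(\frac{S^2}{2t+3}-E\Big)\le0 .
\]
Hence $Q$ has at most one positive eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 3]
The polynomial $p=q(x_1,\dots,x_k,y_1+\dots+y_k)$ in $2k$ variables is
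{\bf Strongly Log-Concave}. Take
\[
Y_0=(\one,\one),\qquad Y_i=(\one+e_i,\one-e_i)\quad(1\le i\le k),\qquad
Y_{k+1}=(0,2\cdot\one).
\]
Then $Y_0$ is the average of $Y_1,\dots,Y_{k+1}$, and
\[
\Der_p(Y_0)=1,\qquad\Der_p(Y_i)=\tfrac12\quad(1\le i\le k),\qquad
\Der_p(Y_{k+1})=h_{k+1}\ge\sqrt{(k+1)!}\,.
\]
All coordinates of the vectors $Y_i-Y_0$ are $0$ or $\pm1$. A penalty $\varphi$
would therefore satisfy
\[
\frac{2k}{k+1}\big(\varphi(1)+\varphi(-1)\big)\ \ge\
\frac{\log\big((k+1)!\big)}{2(k+1)}-\log2\ \ge\ \frac12\log\frac{k+1}{e}-\log2
\]
for every $k$. This is impossible.
\end{proof}

\begin{remark}
In Theorem \ref{af} take the polynomial $q$, with $M=k+1$ and $v_j=e_j$, and let $x$
and all the $w_i$ be the unit vector of the variable $y$. The right side of
(\ref{star}) is $1$, and the left side is at least $2^{1-M}\sqrt{M!}$. So for
{\bf Strongly Log-Concave} polynomials, (\ref{star}) fails even if a factor
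exponential in $M$ is allowed.
\end{remark}

\section{Comments and Open Problems}

\begin{enumerate}
\item The closest antecedent of Theorem \ref{af} known to us is due to Chen, Gan,
Liu, Wang and Wu \cite{CGLWW}. The case $n=3$ of (\ref{bodies}) appears there as an
inequality that separates volume cubics from Lorentzian cubics. That paper and
\cite{BRS} study optimal constants for ratios of coefficients of Lorentzian
polynomials of a given degree. Other inequalities separating the two classes are
the reverse Khovanskii--Teissier inequalities \cite{LX,JL} and the correlation
inequalities of Huh, Micha\l ek, Wang and Xiao \cite{HMWX}; see also the survey
\cite{Huh}. We claim no novelty for the method of counting sections. What makes it
effective here is that a single curve, determined by $Y_0$, serves for all the $Y_i$
at once.

\item Huh, Matherne, M\'esz\'aros and St.~Dizier \cite{HMMS} realized the normalized
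Schur polynomial $\sum_YK_{\mu,Y}\,x^Y/Y!$ as a volume polynomial. Hence
(\ref{new}), (\ref{ell1}) and the $D$-concavity in Corollary \ref{gauss} apply to the
weight multiplicities $K_{\mu,Y}$ of every irreducible polynomial representation of
$GL_m$, uniformly in $\mu$ and $m$. In the weight variable, this is an approximate
log-concavity of the kind suggested in \cite{Gur} as a replacement for Okounkov's
conjecture.

\item Theorem \ref{main} determines the best constants of the form (\ref{pen}). It
does not determine the best constant for each individual configuration
$Y_0,\dots,Y_k$. Nor does it describe all penalties for {\bf H-Stable} polynomials.
For these, let $w$ be the least number such that $\Der_p(Y)\,w^{-\|Y\|_2^2/2}$ always
extends to a log-concave function. Example \ref{cyclic} and Corollary \ref{gauss}
give $2\le w\le e$. A positive answer to the following question would give $w=2$.

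\begin{question}
Does Theorem \ref{quad} hold without the restriction on the degrees?
\end{question}

This is the analogue for stable polynomials of Barvinok's question on contingency
tables \cite{Bar}. Leake and Mohammadi Yekta \cite{LM} answered his question for
collinear margins.

\item Our proof of (\ref{bodies}) passes through toric varieties and a limit.

\begin{question}
Is there a direct proof in convex geometry? What are the cases of equality?
\end{question}
\end{enumerate}

\end{document}
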